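\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\cF{\mathcal{F}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}
\title[Strongly reinforced VRRW by counting]{A counting proof of localization for the strongly vertex-reinforced random walk on a complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bena\"im, Raimond and Schapira on the vertex-reinforced random walk with weights $(n+1)^\alpha$, $\alpha>1$, on a complete graph. Counting the possible local time vectors shows that the occupation measure cannot converge faster than a certain power of $n$. This one fact rules out both large localization sets and non-uniform limits. It also settles the critical exponents: localization on exactly $\ell$ sites has positive probability if and only if $\alpha(\ell-2)<\ell-1$.
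\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$ and $\alpha>1$. The Vertex-Reinforced Random Walk (VRRW) studied here moves on $E=\{1,\dots,N\}$, from an arbitrary starting site, according to the rule
$$\P(X_{n+1}=j\mid\cF_n)=\frac{(1+Z_n(j))^\alpha}{\sum_{k\ne X_n}(1+Z_n(k))^\alpha}\,\one_{\{j\ne X_n\}}.$$
Here $Z_n(j)$ counts the visits to $j$ up to and including time $n$, and $(\cF_n)$ is the natural filtration. We write $R$ for the set of sites visited infinitely often.

The model goes back to Pemantle \cite{P}. For $\alpha=1$, every site of the complete graph has asymptotic frequency $1/N$ (see \cite{LV,QT}). For $\alpha>1$, Bena\"im, Raimond and Schapira \cite{BRS} found a sequence of phase transitions. We prove their main theorem in the following form.

\begin{theorem}\label{main}
For all $N\ge2$ and $\alpha>1$:
\begin{itemize}
\item[(i)] Almost surely $|R|\ge2$, and $Z_n/(n+1)$ converges to the uniform measure on $R$.
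\item[(ii)] For $2\le\ell\le N$, one has $\P(|R|=\ell)>0$ if and only if $\alpha(\ell-2)<\ell-1$.
\end{itemize}
\end{theorem}

Since $(\ell-1)/(\ell-2)$ decreases with $\ell$, this contains Theorem 1.1 of \cite{BRS}. It also decides the case $\alpha=(\ell-1)/(\ell-2)$, which that theorem leaves open. For instance, $|R|=2$ almost surely when $\alpha=2$. (The summary of \cite{BRS} given in \cite{CT} places $\alpha=2$ on the other side of the threshold, but this is not asserted in \cite{BRS}.)

The proof in \cite{BRS} rests on the general theory of stochastic approximation \cite{B,B2}. It needs the chain transitivity of limit sets, a theorem on the avoidance of unstable equilibria together with a lower bound on the noise, a theorem on attractors, and convergence rates for pseudotrajectories followed by a bootstrap. We use none of these. The only probabilistic results we quote are L\'evy's $0$--$1$ law and Azuma's inequality.

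The argument turns on the exponent
\begin{equation}\label{kappa}
\kappa_\ell:=1-\alpha\,\frac{\ell-2}{\ell-1}.
\end{equation}
We show by counting that, when $|R|=\ell\ge3$, the occupation measure cannot approach a given point at speed $o(n^{-\kappa_\ell})$. If $\kappa_\ell<0$, this already excludes $|R|=\ell$. If $\kappa_\ell\ge0$, the occupation measure converges, and it could reach a non-uniform limit only at the forbidden speed.

Several ingredients come from earlier work, although all are proved below. The inequality behind the count, Lemma \ref{local}, is of a kind discovered by Cotar and Limic \cite{CL} for edge reinforcement. Cotar and Thacker \cite{CT} carried such bounds over to VRRW, and obtained localization on two sites for a class of weights that includes $\alpha>2$. The vector field $F$, the Lyapunov function $H$ and the reduction of the equilibria to one equation $\varphi(t)=0$ are taken from \cite{BRS}. What appears to be new is to read the Cotar--Limic bound as a limit on the speed of convergence, and to use this in place of a non-convergence theorem.

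Section \ref{sec-form} sets up the notation and an averaging lemma. Section \ref{sec-count} contains the count. In Section \ref{sec-limit} we study the limit of the occupation measure, and in Section \ref{sec-loc} we deduce Theorem \ref{main}.

\section{A formalism for the walk}\label{sec-form}

From now on we relabel time so that the walk starts at time $n_0:=N+1$, from a deterministic site. For $n\ge n_0$ set
$$L_n(i):=1+\#\{k\in[n_0,n]:X_k=i\},\qquad V_n:=L_n/n.$$
The coordinates of $L_n$ add up to $n$, and $V_n$ has the same limit points as the occupation measure. The walk moves at each step, so $L_n(i)\le(n+1)/2$. Hence $V_n$ lies in the compact convex set
$$\Delta:=\Big\{v\in[0,2/3]^N:\ \sum_iv_i=1\Big\}.$$
We denote by $(e_i)$ the canonical basis of $\RR^N$, by $|\cdot|$ the Euclidean norm, and by $u_I$ the uniform probability vector on $I\subset E$. The letters $c,C$ stand for positive constants whose values may change.

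For $v\in\RR^N$ with at least two nonzero coordinates, put
$$S(v):=\sum_j|v_j|^\alpha,\qquad S_i(v):=S(v)-|v_i|^\alpha,\qquad H(v):=\sum_i|v_i|^\alpha S_i(v),$$
$$\pi_i(v):=\frac{|v_i|^\alpha S_i(v)}{H(v)},\qquad F(v):=\pi(v)-v.$$
These functions are $C^1$, because $\alpha>1$. In particular they are Lipschitz near $\Delta$, and the $S_i$ are bounded away from $0$ on $\Delta$. Given $\cF_n$, the walk jumps to $j\ne X_n$ with probability $V_n(j)^\alpha/S_{X_n}(V_n)$.

An \emph{equilibrium} is a zero of $F$. Equivalently, it is a probability vector $v$ such that
\begin{equation}\label{equi}
v_i^{\alpha-1}\big(S(v)-v_i^\alpha\big)=H(v)\qquad\text{whenever }v_i>0.
\end{equation}
Each $u_I$ with $|I|\ge2$ is an equilibrium. At any point $x$ we have the identity
$$\pi_i(x)-\pi_j(x)=\big(|x_i|^\alpha-|x_j|^\alpha\big)\,\frac{S(x)-|x_i|^\alpha-|x_j|^\alpha}{H(x)}.$$
Together with \eqref{equi}, it shows that if $v$ is an equilibrium and $v_i=v_j>0$, then as $x\to v$,
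\begin{equation}\label{diff}
\pi_i(x)-\pi_j(x)=\Big(\theta\big(v_i^\alpha/S(v)\big)+o(1)\Big)(x_i-x_j),
\qquad\theta(p):=\alpha\,\frac{1-2p}{1-p}.
\end{equation}
Note that $\theta$ is strictly decreasing on $(0,1)$, and that $\theta(1/\ell)=1-\kappa_\ell$.

The next lemma says that the increments of $L_n$ average to $\pi(V_n)$. It uses the Poisson equation method of \cite{B}. On a complete graph this equation has an explicit solution, as was observed in continuous time in \cite{QT}.

\begin{lemma}\label{average}
Let $0<\rho<1/2$, and let $G_m$ be the event that
$$\Big|L_n-L_m-\sum_{k=m}^{n-1}\pi(V_k)\Big|\le n^{1-\rho}\qquad\text{for all }n\ge m.$$
There is a deterministic sequence $\eps_m\to0$ such that $\P(G_m\mid\cF_m)\ge1-\eps_m$. In particular, almost surely some $G_m$ occurs.
\end{lemma}

\begin{proof}
For $v\in\Delta$ set $g(v,i):=v_i^\alpha\,(e_i-\pi(v))/S(v)$. By the definition of $\pi$, we have $\sum_jv_j^\alpha S_j(v)(e_j-\pi(v))=0$. Isolating the term $j=i$ and dividing by $S(v)S_i(v)$ gives
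$$\sum_{j\ne i}\frac{v_j^\alpha}{S_i(v)}\big(e_j-\pi(v)-g(v,j)\big)=-g(v,i).$$
Therefore the bounded vectors
$$\xi_k:=e_{X_{k+1}}-\pi(V_k)-g(V_k,X_{k+1})+g(V_k,X_k)$$
satisfy $\E[\xi_k\mid\cF_k]=0$. Now $g(\cdot,i)$ is Lipschitz and $|V_{k+1}-V_k|\le C/k$, so the terms in $g$ telescope up to errors of size $C/k$. Thus
$$\Big|L_n-L_m-\sum_{k=m}^{n-1}\pi(V_k)\Big|\le\Big|\sum_{k=m}^{n-1}\xi_k\Big|+C\log n.$$
Azuma's inequality states that a sum of at most $n$ real martingale differences bounded by $C$ exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2C^2n)}$. Applying it to each coordinate, conditionally on $\cF_m$, we may take $\eps_m=2N\sum_{n\ge m}\exp(-c\,n^{1-2\rho})$ for large $m$.
\end{proof}

\section{Two estimates on the occupation measure}\label{sec-count}

\subsection{The sites visited infinitely often}
We first show that these sites are visited a positive fraction of the time. Sums of reciprocal weights such as $T_n$ below are a classical tool for reinforced walks, see \cite{D,T}.

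\begin{lemma}\label{density}
There is a constant $c_0>0$ such that almost surely $V_n(i)\ge c_0$ for all $i\in R$ and all large $n$.
\end{lemma}

\begin{proof}
Fix $i\in E$, and let
$$T_n:=\sum_{k\ge n}L_k(i)^{-\alpha}\,\one_{\{X_{k+1}=i\}}.$$
Given $\cF_k$, the term of index $k$ has mean at most $1/S_{X_k}(L_k)\le Ck^{-\alpha}$. Hence $\E[T_n\mid\cF_n]\le Cn^{1-\alpha}$. On the event $\{i\in R\}$ we have
$$T_n=\sum_{m\ge L_n(i)}m^{-\alpha}\ge\frac{L_n(i)^{1-\alpha}}{\alpha-1}.$$
So Markov's inequality gives $\P(i\in R\mid\cF_n)\le C\,V_n(i)^{\alpha-1}$. By L\'evy's $0$--$1$ law, the left side tends to $\one_{\{i\in R\}}$ almost surely, and the lemma follows.
\end{proof}

\subsection{Non-convergence at high speed}
Here is the bound of Cotar--Limic type.

\begin{lemma}\label{local}
For all $n\ge n_0$, $i\in E$ and $y\in\{1,2,\dots\}^N$,
$$\P(L_n=y,\ X_n=i)\le\frac{S_i(y)}{\prod_{k\ne i}y_k^\alpha}.$$
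Consequently $\P(L_n=y)\le n^{2\alpha}\prod_ky_k^{-\alpha}$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. At time $n_0$ only one pair $(y,i)$ has positive probability, and for that pair the right side equals $N-1\ge1$. At time $n+1$ we may assume $y_i\ge2$, since the event is otherwise empty. With $y':=y-e_i$,
\begin{align*}
\P(L_{n+1}=y,\ X_{n+1}=i)&=\sum_{j\ne i}\P(L_n=y',\ X_n=j)\,\frac{(y'_i)^\alpha}{S_j(y')}\\
&\le\sum_{j\ne i}\frac{(y'_i)^\alpha}{\prod_{k\ne j}(y'_k)^\alpha}
=\sum_{j\ne i}\frac{y_j^\alpha}{\prod_{k\ne i}y_k^\alpha},
\end{align*}
which is the required bound. Summing over $i$ gives $\P(L_n=y)\le H(y)\prod_ky_k^{-\alpha}$. Finally $H(y)\le S(y)^2\le n^{2\alpha}$ when $\sum_ky_k=n$.
\end{proof}

\begin{proposition}\label{speed}
Let $I\subset E$ have $\ell\ge3$ elements, and let $v\in\RR^N$. Then
$$\P\big(R=I\ \text{ and }\ n^{\kappa_\ell}\,|V_n-v|\to0\big)=0.$$
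\end{proposition}

\begin{proof}
Write $\kappa=\kappa_\ell$ and fix $\eps>0$. Let $B_n$ be the event that $|V_n-v|\le\eps n^{-\kappa}$ and $V_n(i)\ge c_0$ for all $i\in I$. On $B_n$, each coordinate of $L_n$ has at most $2\eps n^{1-\kappa}+1$ possible values. Moreover $L_n$ is determined by its coordinates outside $I$ and $\ell-1$ of its coordinates in $I$. Lemma \ref{local} therefore gives
\begin{align*}
\P(B_n)&\le n^{2\alpha}\,(c_0n)^{-\alpha\ell}\Big(\sum_{m\ge1}m^{-\alpha}\Big)^{N-\ell}\big(2\eps n^{1-\kappa}+1\big)^{\ell-1}\\
&=C\,\big(2\eps+n^{\kappa-1}\big)^{\ell-1},
\end{align*}
because $(1-\kappa)(\ell-1)=\alpha(\ell-2)$. Here $C$ depends on neither $n$ nor $\eps$, and $\kappa<1$. By Lemma \ref{density}, almost surely on the event in the statement, $B_n$ holds for all large $n$. By Fatou's lemma that event has probability at most $C(2\eps)^{\ell-1}$, and $\eps$ is arbitrary.
\end{proof}

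\section{The limit of the occupation measure}\label{sec-limit}

Throughout this section, $I\subset E$ has $\ell\ge3$ elements and we assume that $\kappa:=\kappa_\ell\ge0$. By \eqref{kappa} we also have $\kappa<1/2$.

\subsection{The non-uniform equilibria}
The next lemma shows that at such a point every direction either repels, or attracts at a rate larger than $\kappa$.

\begin{lemma}\label{equilibria}
There are finitely many equilibria with support $I$. If $v\ne u_I$ is one of them, then $v$ takes exactly two values $a<b$ on $I$, say on the sets $A$ and $B$ respectively. Moreover:
\begin{itemize}
\item[(a)] $\theta(a^\alpha/S(v))>1$ and $\theta(b^\alpha/S(v))<1-\kappa$.
\item[(b)] Let $\gamma(s)$ be the probability vector which equals $s$ on $B$, is constant on $A$, and vanishes elsewhere. For $i\in B$, the function $h(s):=F_i(\gamma(s))$ satisfies $h'(b)>0$.
\end{itemize}
\end{lemma}

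\begin{proof}
Let $v\ne u_I$ be an equilibrium with support $I$, and write $S=S(v)$. The function $s\mapsto s^{\alpha-1}(S-s^\alpha)$ strictly increases until $s^\alpha/S=(\alpha-1)/(2\alpha-1)$, and strictly decreases afterwards. So by \eqref{equi}, $v$ takes two values $a<b$ on $I$, and $a^\alpha/S<(\alpha-1)/(2\alpha-1)$. This is equivalent to the first inequality in (a). The second holds because $b^\alpha/S>1/\ell$.

Let $k=|A|$ and $m=|B|$, and let $r=(1-ms)/k$ be the value of $\gamma(s)$ on $A$. Take $i\in B$ and $j\in A$. At the point $\gamma(s)$ we have $ms+kr=m\pi_i+k\pi_j=1$, so
$$h(s)=k(r\pi_i-s\pi_j)=\frac{k\,s\,r^{2\alpha}}{H(\gamma(s))}\,\varphi(s/r),$$
where
$$\varphi(t):=(m-1)t^{2\alpha-1}-mt^\alpha+kt^{\alpha-1}-(k-1).$$
Thus $\varphi(b/a)=0$. The function
$$\psi(t):=t^{2-\alpha}\varphi'(t)=(m-1)(2\alpha-1)t^\alpha-m\alpha t+k(\alpha-1)$$
is convex and has at most two positive zeros. By Rolle's theorem, $\varphi$ has at most three. Since $A$, $B$ and $b/a$ determine $v$, there are finitely many equilibria with support $I$.

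Finally, $\varphi(1)=0$ and $\psi(1)=-(\ell-1)\kappa\le0$. If we had $\psi(b/a)\le0$, convexity would give $\psi<0$ on $[1,b/a]$ except at two points at most, and hence $\varphi(b/a)<0$. So $\varphi'(b/a)>0$. As $s\mapsto s/r$ has positive derivative, (b) follows.
\end{proof}

\subsection{Convergence and its speed}
We need an elementary fact on real sequences, whose second case is a form of Chung's lemma \cite{C}.

\begin{lemma}\label{scalar}
Let $\rho>0$, and let $\lambda\in\RR\setminus[-\rho,0]$. If $d_n\to0$ and
$$d_{n+1}-d_n=(\lambda+o(1))\,d_n/n+O(n^{-1-\rho}),$$
then $d_n=O(n^{-\rho})$.
\end{lemma}

\begin{proof}
If $\lambda>0$, then $|d_n|\le|d_{n+1}|+Cn^{-1-\rho}$ for large $n$, and we sum this from $n$ to infinity. If $\lambda<-\rho$, then $q_n:=n^\rho|d_n|$ satisfies $q_{n+1}\le(1-c/n)q_n+C/n\le\max(q_n,C/c)$ for large $n$, so it is bounded.
\end{proof}

\begin{proposition}\label{limit}
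Almost surely on $\{R=I\}$, the sequence $(V_n)$ converges to an equilibrium $v$ with support $I$. If $v\ne u_I$, then $|V_n-v|=O(n^{-\rho})$ for some $\rho>\kappa$.
\end{proposition}

\begin{proof}
We work with a fixed trajectory in $\{R=I\}$, on which the constants may depend. Let $W_n$ be the probability vector proportional to $L_n\one_I$, so that $W_n=V_n+O(1/n)$. Let $x_n$ be the average of $\pi(W_k)$ over $n_0\le k<n$. This is a probability vector with support $I$. By Lemma \ref{average}, almost surely, for every $\rho\in(0,1/2)$,
\begin{equation}\label{close}
x_n=V_n+O(n^{-\rho}).
\end{equation}
Since $x_{n+1}-x_n=(\pi(W_n)-x_n)/(n+1-n_0)$, it follows that
\begin{equation}\label{euler}
x_{n+1}-x_n=F(x_n)/n+O(n^{-1-\rho}).
\end{equation}
The rest of the proof is deterministic.

\smallskip
\emph{Convergence.} By Lemma \ref{density}, $x_n$ eventually stays in the compact convex set $K$ of probability vectors supported by $I$ whose coordinates in $I$ are at least $c_0/2$. On $K$ the function $\log H$ is smooth, with $\partial_i\log H(x)=2\alpha\,\pi_i(x)/x_i$ for $i\in I$. As $\sum_{i\in I}F_i(x)=0$, we get
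$$\langle\nabla\log H(x),F(x)\rangle=2\alpha\sum_{i\in I}\frac{F_i(x)^2}{x_i}\ge|F(x)|^2.$$
By \eqref{euler} and Taylor's formula,
$$\log H(x_{n+1})-\log H(x_n)\ge|F(x_n)|^2/n-Cn^{-1-\rho}.$$
Since $\log H$ is bounded on $K$, the series $\sum_n|F(x_n)|^2/n$ converges.

We also have $|F(x_{n+1})-F(x_n)|\le C/n$. So if $|F(x_n)|\ge2\eps$, then $|F(x_k)|\ge\eps$ for $n\le k\le(1+\eps/C)n$, and these indices contribute at least $\eps^2\log(1+\eps/C)$ to the series. This cannot happen for arbitrarily large $n$, so $F(x_n)\to0$. Every limit point of $(x_n)$ is thus an equilibrium in $K$. There are finitely many of those, and $x_{n+1}-x_n\to0$. Hence $x_n$ converges to one of them, say $v$, and so does $V_n$.

\smallskip
\emph{Speed.} Suppose $v\ne u_I$, and use the notation of Lemma \ref{equilibria}. By part (a) we can choose $\rho\in(\kappa,1/2)$ with $\theta(b^\alpha/S(v))<1-\rho$.

Let $i$ and $j$ both belong to $A$, or both to $B$. By \eqref{diff} and \eqref{euler}, Lemma \ref{scalar} applies to $d_n=x_n(i)-x_n(j)$ with $\lambda=\theta(v_i^\alpha/S(v))-1$. Indeed $\lambda>0$ in the first case and $\lambda<-\rho$ in the second. So all these differences are $O(n^{-\rho})$.

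Now fix $i\in B$ and put $s_n:=x_n(i)$. We have just shown that $x_n=\gamma(s_n)+O(n^{-\rho})$. Since $h(b)=0$, the coordinate $i$ of \eqref{euler} reads
$$s_{n+1}-s_n=(h'(b)+o(1))\,(s_n-b)/n+O(n^{-1-\rho}).$$
As $h'(b)>0$, Lemma \ref{scalar} gives $s_n-b=O(n^{-\rho})$. Hence $x_n=v+O(n^{-\rho})$, and we conclude with \eqref{close}.
\end{proof}

\section{Localization}\label{sec-loc}

We can now prove Theorem \ref{main}. Note that the condition $\alpha(\ell-2)<\ell-1$ means exactly that $\kappa_\ell>0$.

\begin{proof}[Proof of (i), and of necessity in (ii)]
The walk moves at each step, so $|R|\ge2$. If $|R|=2$, it eventually alternates between two sites, and $V_n\to u_R$. Now let $I$ have $\ell\ge3$ elements.

If $\kappa_\ell<0$, then $n^{\kappa_\ell}|V_n|\to0$ surely, so $\P(R=I)=0$ by Proposition \ref{speed}.

If $\kappa_\ell\ge0$, Proposition \ref{limit} shows that almost surely on $\{R=I\}$, either $V_n\to u_I$, or $n^{\kappa_\ell}|V_n-v|\to0$ for one of finitely many deterministic points $v$. Proposition \ref{speed} excludes the second possibility, which proves (i). When $\kappa_\ell=0$ it excludes the first as well, so again $\P(R=I)=0$.
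\end{proof}

\begin{proof}[Proof of sufficiency in (ii)]
Let $I$ have $\ell\ge2$ elements, assume $\kappa:=\kappa_\ell>0$, and write $u=u_I$. The differential $D\pi(u)$ vanishes on $e_j$ for $j\notin I$, because $\alpha>1$. It vanishes on $u$, because $\pi$ is homogeneous of degree $0$. For distinct $i,j\in I$, the vector $D\pi(u)(e_i-e_j)$ changes sign when the coordinates $i$ and $j$ are exchanged. It is therefore a multiple of $e_i-e_j$, and by \eqref{diff} the factor is $1-\kappa\in[0,1)$. So $D\pi(u)$ is $1-\kappa$ times an orthogonal projection. Hence, for small enough $\delta>0$,
$$|v-u|\le\delta\quad\Longrightarrow\quad|\pi(v)-u|\le(1-\kappa/2)\,\delta.$$
Fix such a $\delta$, smaller than the distance from $u$ to every $u_J$ with $J\ne I$.

Let $A_m$ be the event that, from its first step until time $m$, the walk runs through $I$ in a fixed cyclic order. This event has positive probability, and on it $|L_m-mu|\le C$, with $C$ independent of $m$. Apply Lemma \ref{average} with $\rho=1/4$. For $m$ large enough we have $\P(A_m\cap G_m)>0$, and $C+n^{3/4}\le\kappa\delta n/2$ for all $n\ge m$.

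On $A_m\cap G_m$, if $n\ge m$ and $|V_k-u|\le\delta$ for all $m\le k<n$, then
$$|L_n-nu|\le C+n^{3/4}+(n-m)(1-\kappa/2)\,\delta\le\delta n.$$
By induction, $|V_n-u|\le\delta$ for all $n\ge m$ on this event. By (i) and the choice of $\delta$, this forces $R=I$ almost surely on $A_m\cap G_m$. Thus $\P(R=I)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. Bena\"im, \emph{Vertex-reinforced random walks and a conjecture of Pemantle}, Ann. Probab. 25 (1997), 361--392.

\bibitem{B2} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer (1999), 1--68.

\bibitem{BRS} M. Bena\"im, O. Raimond and B. Schapira, \emph{Strongly vertex-reinforced-random-walk on a complete graph}, ALEA Lat. Am. J. Probab. Math. Stat. 10 (2013), 767--782; arXiv:1208.6375.

\bibitem{C} K. L. Chung, \emph{On a stochastic approximation method}, Ann. Math. Statist. 25 (1954), 463--483.

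\bibitem{CL} C. Cotar and V. Limic, \emph{Attraction time for strongly reinforced walks}, Ann. Appl. Probab. 19 (2009), 1972--2007.

\bibitem{CT} C. Cotar and D. Thacker, \emph{Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs}, Ann. Probab. 45 (2017), 2655--2706; arXiv:1509.00807.

\bibitem{D} B. Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields 84 (1990), 203--229.

\bibitem{LV} V. Limic and S. Volkov, \emph{VRRW on complete-like graphs: almost sure behavior}, Ann. Appl. Probab. 20 (2010), 2346--2388.

\bibitem{P} R. Pemantle, \emph{Vertex-reinforced random walk}, Probab. Theory Related Fields 92 (1992), 117--136.

\bibitem{QT} S. Qin and P. Tarr\`es, \emph{Continuous-time vertex-reinforced random walks on complete-like graphs}, arXiv:2311.13465.

\bibitem{T} P. Tarr\`es, \emph{Localization of reinforced random walks}, arXiv:1103.5536.

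\end{thebibliography}

\end{document}
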